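\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\newtheorem{eg}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{conj}[defn]{Conjecture}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\df}{\operatorname{def}}
\newcommand{\hd}{\operatorname{head}}
\newcommand{\tl}{\operatorname{tail}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cs}{\mathbin{\#}}

\begin{document}

\title{Additivity of the crossing number for Montesinos links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the crossing number of a connected sum of two Montesinos links is the sum of their crossing numbers, and that any number of adequate summands may be added. More generally, the crossing number is additive whenever Thistlethwaite's lower bound from the Kauffman polynomial falls short by a total of at most two on the summands. It also follows that the crossing number of a Montesinos link strictly increases under connected sum with any nontrivial non-split link.
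\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

One of the oldest problems in knot theory asks whether the crossing number is additive under connected sum. Joining two minimal diagrams gives $c(L_1\cs L_2)\leq c(L_1)+c(L_2)$. For the opposite inequality one has to exclude every smaller diagram of the sum, and this has mostly been done for links whose crossing number is computed by an invariant already known to be additive.

There are three classical families of links with known crossing numbers: the adequate links, which include the alternating ones \cite{Kau87, Mur87, Thi87, LT88, Thi88b}, the torus links \cite{Mur91}, and the Montesinos links \cite{LT88}. The crossing number is additive within each of the first two families \cite{Thi88b, Dia04, Gru03}. The third family is different. The argument of Lickorish and Thistlethwaite for a non-adequate Montesinos link gains its last crossing from the fact that the link is not alternating, and this gain can be collected only once in a connected sum.

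In this paper we prove additivity for any two Montesinos links. We measure by an integer, the \emph{defect}, how far the Kauffman polynomial is from determining the crossing number, and we show that a Montesinos link has defect at most one. A diagram of the sum with too few crossings is then forced to be semi-adequate. We rule this out topologically, by showing that a semi-adequate diagram cannot hide a connected sum.

We now give the definitions needed for precise statements. All links are non-split links in $S^3$, and the results hold for every choice of components and orientations used to form a connected sum. We write $c(D)$ for the number of crossings of a diagram $D$, and $c(L)$ for its minimum over the diagrams of $L$.

\subsection{Montesinos links and adequate links}

\begin{defn}
For $r_1,\ldots,r_m\in\mathbb{Q}$, let $M(r_1,\ldots,r_m)$ be the numerator closure of the sum of the rational tangles with fractions $r_1,\ldots,r_m$. A \emph{Montesinos link} is a non-split link of this form. The \emph{pretzel link} $P(t_1,\ldots,t_m)$ is $M(1/t_1,\ldots,1/t_m)$.
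\end{defn}

A crossing can be resolved in two ways. The \emph{$+$-resolution}, or $A$-smoothing, is the one that splits a circle off a positive kink, and the other is the \emph{$-$-resolution}. Applying the $+$-resolution to all crossings of $D$ leaves disjoint \emph{state circles}, and we mark each former crossing by a \emph{segment} joining its two arcs. The \emph{state graph} $s_+(D)$ has the circles as vertices and the segments as edges. The graph $s_-(D)$ is defined in the same way.

\begin{defn}[\cite{LT88}]
A diagram $D$ is \emph{$\pm$-adequate} if $s_\pm(D)$ has no loops. It is \emph{semi-adequate} if it has at least one of these two properties, and \emph{adequate} if it has both. A link is \emph{adequate} if it has an adequate diagram.
\end{defn}

Reduced alternating diagrams are adequate, and so are connected sums of adequate diagrams. Many Montesinos links are not adequate, the simplest example being the torus knot $P(-2,3,3)$.

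\subsection{The additivity conjecture}

\begin{conj}[{\cite[Problem 1.65]{Kir97}}]\label{conj:add}
For all links $L_1$ and $L_2$ we have $c(L_1\cs L_2)=c(L_1)+c(L_2)$.
\end{conj}

Our main result is that the conjecture is true for Montesinos links.

\begin{thm}\label{thm:main}
Let $L_1$ and $L_2$ be Montesinos links. Then
\[ c(L_1\cs L_2)=c(L_1)+c(L_2). \]
More generally, $c(L_1\cs L_2\cs L_3)=c(L_1)+c(L_2)+c(L_3)$ for every adequate link $L_3$.
\end{thm}

\begin{eg}
If $m\geq 3$ and all $|t_i|\geq 2$, then $P(t_1,\ldots,t_m)$ has crossing number $\sum|t_i|$ by \cite{LT88}. Thus $P(-3,5,7)\cs P(-5,7,9)$ has crossing number $36$.
\end{eg}

\subsection{The defect}

Let $\Lambda_D(a,z)=\sum u_{r,s}a^rz^s$ be the Kauffman polynomial of a diagram $D$ of $L$, see Section \ref{sec:prelim}.

\begin{defn}\label{defn:defect}
Taking maxima over the pairs $(r,s)$ with $u_{r,s}\neq0$, let
\[ \kappa(L)=\tfrac12\big(\max(s+r)+\max(s-r)\big). \]
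The \emph{defect} of $L$ is $\df(L)=c(L)-\kappa(L)$.
\end{defn}

By the work of Thistlethwaite \cite{Thi88a, Thi88b}, the defect is a non-negative integer which vanishes exactly for the adequate links. Theorem \ref{thm:main} is a consequence of the next two theorems.

\begin{thm}\label{thm:criterion}
For any links $L_1,\ldots,L_m$,
\[ c(L_1\cs\cdots\cs L_m)\geq\min\Big\{\sum_{i=1}^m c(L_i),\ 2+\sum_{i=1}^m\kappa(L_i)\Big\}. \]
In particular, if $\sum\df(L_i)\leq2$, then $c(L_1\cs\cdots\cs L_m)=\sum c(L_i)$.
\end{thm}

We call a loopless graph with at least two edges \emph{$2$-connected} if it is connected and any two edges lie on a common cycle. The \emph{blocks} of a loopless graph are its bridges and its maximal $2$-connected subgraphs.

\begin{thm}\label{thm:defect} \leavevmode
\begin{enumerate}[(1)]
\item Suppose that a nontrivial link $L$ has a connected diagram $D$ for which one of the graphs $s_\pm(D)$ is loopless and has $k$ blocks. Then $\df(L)\leq k-1$.
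\item Every Montesinos link has defect at most one.
\end{enumerate}
\end{thm}

Part (1) gives many other links of defect at most one, such as the near-alternating links of Lee \cite{Lee17}; see Corollary \ref{cor:near}. Either of $L_1,L_2$ in Theorem \ref{thm:main} may be replaced by such a link. We also obtain the following.

\begin{cor}\label{cor:more} \leavevmode
\begin{enumerate}[(1)]
\item If $L$ is a Montesinos link and $L'$ is any nontrivial link, then $c(L\cs L')>c(L)$.
\item If $L_1,\ldots,L_m$ are Montesinos links and $m\geq2$, then
\[ c(L_1\cs\cdots\cs L_m)\geq c(L_1)+\cdots+c(L_m)-(m-2). \]
\end{enumerate}
\end{cor}

We do not prove exact additivity for three or more non-adequate Montesinos summands. Part (2) is the best that our method gives in that case.

\subsection{Known results}

For arbitrary knots, Lackenby \cite{Lac09} proved that the crossing number of a connected sum is at least $1/152$ times the sum of the crossing numbers, and Qiu and Wang \cite{QW24} raised the constant to $1/16$ for two summands. Exact additivity is known for adequate links \cite{Thi88b}, and for links whose crossing number is given by the bound from genus and braid index, among them the torus links \cite{Dia04, Gru03}.

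The results closest to ours are those of Kalfagianni and Lee \cite{KL23} and of Kalfagianni and McConkey \cite{KM24}. They prove additivity for the sum of an adequate knot with one non-adequate knot taken from certain families of Whitehead doubles and $2$-cables. For those sums the bound from the degree of the colored Jones polynomial is off by one, so a smaller diagram would be adequate. The same principle for the Kauffman polynomial was used by Stoimenow \cite{Sto06} to compute crossing numbers of amphicheiral knots. Theorem \ref{thm:criterion} extends the principle from a gap of one to a gap of two, and so allows both summands to be non-adequate. The choice of polynomial matters here. By \cite{Lee17}, the colored Jones bound for a near-alternating pretzel knot misses the crossing number by the length of the negative twist region, which can be arbitrarily large.

A recent preprint of Kawauchi \cite{Kaw26} announces a proof of Conjecture \ref{conj:add} using spun links in $S^4$. We do not use it and were unable to verify it. Its Lemma 2.1 asserts that a chord presentation of the spun link of a tangle needs at least as many spheres as there are pairs of strands crossing an odd number of times. However, a half twist on $n$ strands has $\binom n2$ such pairs, and it spins to the trivial link of $n$ spheres. We therefore do not regard the conjecture as settled by \cite{Kaw26}.

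Theorem \ref{thm:defect} is related to the computation of the $z$-degree of $\Lambda_D$ for Montesinos diagrams in \cite[Lemma 8]{LT88}, which was carried over to near-alternating diagrams in \cite{Lee17}. The topological input to Theorem \ref{thm:criterion} is that a prime semi-adequate diagram represents a prime link. This is known for alternating diagrams \cite{Men84}, for positive diagrams \cite{Oza02}, and under a condition on the $2$-edge cycles of the state graph \cite{FKP15}; see also \cite{FLO25} for alternative diagrams. We need it with no extra hypothesis, as proposed in \cite[Problem 10.6]{FKP13} and \cite{Oza11}, so we give a complete proof in Section \ref{sec:prime}.

\subsection*{Organization}
Section \ref{sec:prelim} collects the facts about the Kauffman polynomial and state surfaces that we use. Theorem \ref{thm:defect} is proved in Section \ref{sec:defect}. Section \ref{sec:prime} treats connected sums in semi-adequate diagrams, and is independent of Section \ref{sec:defect}. In Section \ref{sec:add} we deduce Theorem \ref{thm:criterion}, Theorem \ref{thm:main} and Corollary \ref{cor:more}.

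\section{The Kauffman polynomial and state surfaces}\label{sec:prelim}

The Kauffman polynomial $\Lambda_D(a,z)=\sum u_{r,s}a^rz^s$ is the invariant of unoriented diagrams under Reidemeister moves of Types II and III that equals $1$ on the crossingless circle, is multiplied by $a^{\pm1}$ when a positive or negative kink is added, and satisfies
\[ \Lambda_D+\Lambda_{D'}=z(\Lambda_{D_0}+\Lambda_{D_\infty}). \]
Here $D'$ is obtained from $D$ by changing one crossing, and $D_0,D_\infty$ are the two resolutions of that crossing. We use the following standard properties, see \cite[Chapters 15 and 16]{Lic97}.
\begin{enumerate}[(i)]
\item $\Lambda$ is multiplicative under connected sum of diagrams, and taking the mirror image replaces $a$ by $a^{-1}$.
\item $u_{r,s}=0$ unless $r+s\equiv c(D)\pmod 2$.
\item $\Lambda_D(\sqrt{-1},z)$ is a nonzero constant. Its value is $(-1)^{\mu-1}(\sqrt{-1})^{w}$, where $\mu$ is the number of components and $w$ is the writhe for any orientation.
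\end{enumerate}

Let $T_G(x,y)$ denote the Tutte polynomial of a graph $G$.

\begin{thm}[Thistlethwaite \cite{Thi88a, Thi88b}]\label{thm:this}
Let $D$ be a connected diagram. If $u_{r,s}\neq0$, then $|r|+s\leq c(D)$. Moreover,
\[ \sum_r u_{\pm r,\,c(D)-r}\,t^r=T_{s_\pm(D)}(t,0). \]
In particular, this polynomial is nonzero if and only if $D$ is $\pm$-adequate. In that case its order of vanishing at $t=0$ is the number of blocks of $s_\pm(D)$.
\end{thm}

Thistlethwaite writes the right-hand side as a product of two Tutte polynomials of minors of the Tait graph. The two factors are the contributions of the segments lying in the shaded and in the unshaded regions between the state circles. The last assertion holds because $T_G(t,0)$ is multiplicative over blocks and has a simple zero for each block. See also \cite[Section V.5]{Prz06} and \cite[Section 2]{Sto06}.

For a connected diagram $D$ define
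\[ \delta_\pm(D)=\tfrac12\big(c(D)-\max(s\pm r)\big), \]
where the maximum is again over the pairs with $u_{r,s}\neq0$.

\begin{lem}\label{lem:kappa}
The number $\kappa(L)$ is a non-negative link invariant and is additive under connected sum. For every diagram $D$ of $L$,
\begin{equation}\label{eq:count}
c(D)=\kappa(L)+\delta_+(D)+\delta_-(D).
\end{equation}
The numbers $\delta_\pm(D)$ are non-negative integers, and $\delta_\pm(D)=0$ if and only if $D$ is $\pm$-adequate.
\end{lem}

\begin{proof}
Reidemeister moves multiply $\Lambda_D$ by a power of $a$. This shifts $\max(s+r)$ and $\max(s-r)$ by opposite amounts, so $\kappa$ is an invariant. Both maxima are additive under multiplication of polynomials, so $\kappa$ is additive by (i). By (iii) some coefficient $u_{r,0}$ is nonzero, and hence $2\kappa(L)\geq r-r=0$. Equation \eqref{eq:count} is immediate from the definitions. The last statement follows from (ii) and Theorem \ref{thm:this}, since every diagram of a non-split link is connected.
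\end{proof}

The \emph{state surface} $S_+(D)$ is built as follows. Each state circle $C$ of the $+$-resolution bounds a disk $\Delta_C$ below the projection sphere, and these disks are chosen to be disjoint. A half-twisted band is attached along each segment so that the boundary of the surface is the link of $D$. The surface need not be orientable.

\begin{thm}[Ozawa \cite{Oza11}; see also {\cite[Theorem 3.19]{FKP13}}]\label{thm:ozawa}
If $D$ is connected and $+$-adequate, then $S_+(D)$ is incompressible and the link of $D$ is non-split.
\end{thm}

\section{The defect of a Montesinos link}\label{sec:defect}

In this section we prove Theorem \ref{thm:defect}.

\subsection{Proof of Theorem \ref{thm:defect}(1)}

Passing to the mirror image, we may assume that $s_+(D)$ is loopless with $k$ blocks. Write $c=c(D)$. If $k=c$, then $s_+(D)$ is a tree, $S_+(D)$ is a disk, and $L$ is trivial. Hence $k<c$.

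By Theorem \ref{thm:this} we have $u_{k,c-k}\neq0$. Since $c-k\neq0$, property (iii) shows that the coefficient of $z^{c-k}$, namely $\sum_r u_{r,c-k}a^r$, vanishes at $a=\sqrt{-1}$. It therefore has a second nonzero term $u_{r,c-k}a^r$. Theorem \ref{thm:this} and (ii) give $r\leq k-2$. This term shows that $\max(s-r)\geq c-2k+2$, that is, $\delta_-(D)\leq k-1$. As $\delta_+(D)=0$, equation \eqref{eq:count} gives
\[ \df(L)\leq c(D)-\kappa(L)\leq k-1. \]
\qed

\subsection{Two-terminal graphs}

Shade the regions of a connected diagram in checkerboard fashion. The \emph{Tait graph} has a vertex in each shaded region and an edge through each crossing. We call an edge \emph{positive} if the $+$-resolution at its crossing separates the two shaded corners, and \emph{negative} otherwise.

\begin{lem}\label{lem:tait}
Suppose that the Tait graph of $D$ is $P\cup Q$, where $P$ is connected with all edges positive, $Q$ has all edges negative, $P\cap Q$ consists of two vertices $v,v'$, and the rest of $Q$ lies in one face of $P$. Then $s_-(D)$ is a one-point union of the planar dual $P^*$ and the graph $\overline Q$ obtained from $Q$ by identifying $v$ with $v'$. The same holds for $s_+(D)$ if the two signs are exchanged.
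\end{lem}

\begin{proof}
The $-$-resolution joins the shaded regions along the edges of $P$ and separates them along the edges of $Q$. So there is one state circle for each face of $P$, and one around each vertex of $Q$ other than $v,v'$. An edge of $P$ gives a segment between the circles of the two faces beside it. An edge of $Q$ gives a segment between the circles at its endpoints, where for both $v$ and $v'$ the circle is that of the face of $P$ containing $Q$.
\end{proof}

\begin{cor}\label{cor:near}
Suppose that the Tait graph of a diagram of $L$ is obtained from a $2$-connected plane graph with positive edges by joining two distinct vertices by a new path of at least two negative edges. Then $\df(L)\leq1$. In particular, this holds for the near-alternating links of \cite{Lee17}.
\end{cor}

\begin{proof}
The dual of a $2$-connected plane graph is $2$-connected, and $\overline Q$ is a cycle of length at least two. So $s_-(D)$ is loopless with two blocks, and Theorem \ref{thm:defect}(1) applies unless $L$ is the unknot, which has defect zero. Near-alternating diagrams have Tait graphs of this form by definition.
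\end{proof}

\subsection{Proof of Theorem \ref{thm:defect}(2)}

An integer can be moved from one rational tangle to the next by flypes. A Montesinos link can thus be written as $L=M(e,\rho_1,\ldots,\rho_m)$ with $e\in\mathbb{Z}$ and $0<\rho_i<1$. If $m\leq2$, then $L$ is a two-bridge link or the unknot. If $e\geq0$, then all the tangles have the same sign. If $e\leq-m$, the same is true of $M(e+m,\rho_1-1,\ldots,\rho_m-1)$. In these three cases $L$ is alternating and has defect zero. In the remaining case $m\geq3$, and with $n=-e$ we have
\[ L=M(\rho_1-1,\ldots,\rho_n-1,\rho_{n+1},\ldots,\rho_m),\qquad 1\leq n\leq m-1. \]
Let $D$ be the diagram of $L$ in which each of these tangles is drawn in its standard alternating form.

By a \emph{network} we mean a plane graph with two terminals, built from a single edge by repeatedly adding an edge in series or in parallel. Every edge of a network lies on a simple path between the terminals. It follows that a parallel union of two or more networks is $2$-connected.

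Shade the regions above and below the row of tangles, and let $v,v'$ be their vertices. The tangle with fraction $r$ contributes a network with terminals $v,v'$. Its edges all have the same sign, which changes with the sign of $r$. Since $0<|r|<1$, the network has at least two edges and its last edge is added in series. Identifying its terminals therefore gives a parallel union of a smaller network and a single edge, which is $2$-connected.

Let $P$ be the parallel union of the $p$ positive networks and $Q$ that of the $q$ negative ones, so $p,q\geq1$ and $p+q=m\geq3$. Networks of the same sign are consecutive, so Lemma \ref{lem:tait} applies for both signs. If $p\geq2$, then $P^*$ is $2$-connected, and $s_-(D)$ is loopless with $1+q$ blocks. If $q\geq2$, then likewise $s_+(D)$ is loopless with $1+p$ blocks.

When $p,q\geq2$ the diagram is adequate and $\df(L)=0$. Otherwise one of $p,q$ equals $1$ and the other is at least $2$. Then one of the state graphs is loopless with two blocks, and $\df(L)\leq1$ by part (1). \qed

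\section{Connected sums in semi-adequate diagrams}\label{sec:prime}

A diagram is \emph{prime} if every simple closed curve that meets it transversely in two points, away from the crossings, bounds a disk containing no crossings.

\begin{thm}\label{thm:prime}
A connected, prime, semi-adequate diagram represents a prime link or the unknot.
\end{thm}

\subsection{Overview}
A sphere decomposing the link can be made to meet the state surface in a single arc. The two push-offs of this arc then join up to a loop that is null-homotopic in the complement of the surface. We write the loop as a word in a free group and show that the word is trivial only when the arc is inessential. Sections \ref{subsec:trees} and \ref{subsec:tracks} contain the combinatorics that controls cancellation. The word is computed in Section \ref{subsec:word} and reduced in Section \ref{subsec:cancel}.

We cut the complement of the surface along the projection sphere as in the polyhedral decomposition of Futer, Kalfagianni and Purcell \cite{FKP13}, and the tracks below are a version of their staircases. The use of the common handedness of the bands in Lemma \ref{lem:chain} is akin to the right-veering arguments of Feller, Lewark and Orbegozo Rodriguez \cite{FLO25}.

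Passing to the mirror image, we assume that $D$ is $+$-adequate, and also that it has at least one crossing. Let $L$ be its link, let $S=S_+(D)$, and let $H\subset S^2$ be the union of the state circles and the segments.

\subsection{A tree for each zone}\label{subsec:trees}

In this subsection and the next we use only that $H$ is connected and that no segment has both ends on the same circle.

The endpoints of the segments are called \emph{feet}. A \emph{face} is a component of $S^2\setminus H$, and a \emph{zone} is a component of the complement of the circles. Every circle separates $S^2$, so the zones are the vertices of a tree whose edges are the circles. For a zone $R$, collapse each component of $S^2\setminus R$ to a point. The segments in $R$ then form a connected loopless plane graph $G_R$. Its vertices are the boundary circles of $R$, and its faces are the faces of $H$ in $R$.

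An \emph{arrow} $e$ is an oriented segment, running from the circle $\tl(e)$ to the circle $\hd(e)$. The reversed arrow is $\bar e$. Fix an orientation of $S^2$ and let
\begin{itemize}
\item $\ell(e)$ be the face on the left of $e$;
\item $g(e)$ be the face entered by prolonging $e$ slightly across the circle $\hd(e)$;
\item $B(e)$ be the block of $G_R$ containing $e$, where $R$ is the zone containing $e$.
\end{itemize}

We need two standard facts about connected loopless plane graphs. A face is \emph{incident} to a block if it lies beside an edge of that block.
\begin{enumerate}
\item[(G1)] The incidence graph of vertices and blocks is a tree. So is the incidence graph of faces and blocks, since it is the corresponding graph for the planar dual.
\item[(G2)] Two distinct arrows of one block with the same head, or with the same tail, have different left faces. This holds because each face of a $2$-connected plane graph is bounded by a cycle.
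\end{enumerate}

\begin{defn}
A \emph{node} is a pair $(C,f)$, where $C$ is a circle and $f$ is a face adjacent to $C$. It \emph{lies in} the zone containing $f$. The graph $\T_R$ has as vertices the nodes in $R$ and the blocks of $G_R$. A node $(C,f)$ is joined to a block $B$ if some segment of $B$ has a foot on $C$ and has $f$ on one side. For a boundary circle $C$ of $R$, let $\T_{R,C}$ be the subgraph spanned by the nodes $(C,f)$ in $R$ and the blocks containing $C$.
\end{defn}

Travelling along $C$ on the side of $R$ traces a walk in $\T_{R,C}$. When we pass the foot of a segment $e$, moving from a face $f$ to a face $f'$, the walk goes through $(C,f),B(e),(C,f')$.

\begin{lem}
The graphs $\T_{R,C}$ and $\T_R$ are trees.
\end{lem}

\begin{proof}
The walk once around $C$ visits all of $\T_{R,C}$, so this graph is connected. It embeds in the incidence graph of faces and blocks, so it is a tree by (G1). The graph $\T_R$ is the union of the trees $\T_{R,C}$, glued along blocks in the pattern of the incidence graph of vertices and blocks. By (G1) it is also a tree.
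\end{proof}

A path in a tree without backtracking is the unique \emph{geodesic} between its ends.

\begin{defn}
A \emph{zigzag} of length $k\geq0$ in $R$ consists of nodes $n_0,\ldots,n_k$ and arrows $\alpha_1,\beta_1,\ldots,\alpha_k,\beta_k$ in $R$ such that
\[ n_{i-1}=(\tl(\alpha_i),\ell(\alpha_i)),\qquad n_i=(\tl(\beta_i),\ell(\beta_i)),\qquad \hd(\alpha_i)=\hd(\beta_i), \]
and such that $\alpha_i\neq\beta_i$ and $\beta_i\neq\alpha_{i+1}$ whenever these are defined.
\end{defn}

\begin{lem}\label{lem:zigzag}
For a zigzag, the geodesic in $\T_R$ from $n_0$ to $n_k$ is the concatenation of the paths
\[ n_{i-1},\ B(\alpha_i),\ \ldots,\ B(\beta_i),\ n_i\qquad(1\leq i\leq k), \]
where the middle part is the geodesic from $B(\alpha_i)$ to $B(\beta_i)$ in $\T_{R,\hd(\alpha_i)}$. In particular, if $k\geq1$ then $n_0\neq n_k$, and if moreover $n_0$ and $n_k$ have the same face, then they are not adjacent to a common block.
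\end{lem}

\begin{proof}
We check that there is no backtracking. For $0<i<k$, the distinct arrows $\beta_i$ and $\alpha_{i+1}$ have the same tail and the same left face, so $B(\beta_i)\neq B(\alpha_{i+1})$ by (G2). If $B(\alpha_i)\neq B(\beta_i)$, then the nodes in the middle part belong to the circle $\hd(\alpha_i)$. They differ from $n_{i-1}$ and $n_i$, because no segment is a loop. If $B(\alpha_i)=B(\beta_i)$, then $n_{i-1}$ and $n_i$ have different faces by (G2).

For the last statement, if $n_0$ and $n_k$ are at distance two, then $k=1$ and $B(\alpha_1)=B(\beta_1)$. We have just seen that their faces then differ.
\end{proof}

\subsection{Tracks}\label{subsec:tracks}

The \emph{forward step} along an arrow $e$ goes from the node $(\tl(e),\ell(e))$ to the node $(\hd(e),g(e))$. The \emph{backward step} along $e$ is its reverse. Both steps pass from one zone to an adjacent one, and we say that they \emph{cross} the circle $\hd(e)$.

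\begin{defn}
A \emph{track} is a sequence of steps, each starting at the node where the previous one ends, in which no step is followed by its reverse. An \emph{excursion across $Y$} is a track with at least two steps, such that the first and last steps cross the circle $Y$ and no other step does.
\end{defn}

\begin{lem}\label{lem:track} \leavevmode
\begin{enumerate}[(a)]
\item An excursion begins with a forward step along an arrow $\alpha$, and ends with a backward step along an arrow $\beta\neq\alpha$.
\item A track with both ends in a zone $R$ is a concatenation of excursions from $R$ to $R$. Their first and last arrows form a zigzag in $R$ with the same end nodes as the track.
\end{enumerate}
\end{lem}

\begin{proof}
The zones form a tree, so a track as in (b) splits into excursions at its returns to $R$. Thus (a) for tracks up to a given length implies (b) up to that length. The condition $\beta_i\neq\alpha_{i+1}$ holds because no step is followed by its reverse.

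We prove (a) by induction on the length. Remove the first and last steps from an excursion across $Y$. What remains is a shorter track, possibly empty, with both ends in the zone $R'$ on the far side of $Y$. By induction it gives a zigzag in $R'$ with nodes $n_0,\ldots,n_k$.

Suppose that the first step is backward, along an arrow $\beta_0$ with head $Y$. Then $n_0=(\tl(\beta_0),\ell(\beta_0))$ does not lie in $\T_{R',Y}$. Consider the path in $\T_{R'}$ that starts at $B(\beta_0)$, goes to $n_0$, and follows the geodesic to $n_k$. If the last step is backward, then $n_k$ lies in $\T_{R',Y}$ and we stop there. If the last step is forward, along an arrow $\alpha_{k+1}$ with head $Y$, we continue to $B(\alpha_{k+1})$. By Lemma \ref{lem:zigzag} and (G2), this path does not backtrack. Both of its ends lie in the subtree $\T_{R',Y}$, so the whole path does. This is a contradiction, since it contains $n_0$.

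So the first step is forward, along some arrow $\alpha$. Applying this to the reversed excursion shows that the last step is backward, along some arrow $\beta$. If $\alpha=\beta$, then $n_0=n_k$, so $k=0$ by Lemma \ref{lem:zigzag}. The first step would then be followed by its reverse.
\end{proof}

\subsection{The word of a path in the state surface}\label{subsec:word}

The surface $S$ collapses onto $H\cup\bigcup_C\Delta_C$, so these two sets have a common regular neighborhood $N$. Let $E=S^3\setminus\operatorname{int}N$. Each face meets $E$ in a properly embedded disk. For a loop in $E$, write the letter $f$ whenever it passes down through the face $f$, and $f^{-1}$ whenever it passes up through $f$. This defines a homomorphism from $\pi_1(E)$ to the free group on the set of faces.

Let $\gamma\colon([0,1],\{0,1\})\to(S,L)$ be a path. We define a loop $\omega(\gamma)$ in $\partial N$ as follows. It runs along $\gamma$ on one side of $S$, passes around $L$ to the other side at the endpoint, runs back along $\gamma$, and passes around $L$ again at the initial point. Up to reversal, its free homotopy class depends only on the homotopy class of $\gamma$ as a map of pairs.

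\begin{prop}\label{prop:word}
Suppose that $D$ is prime. If $\omega(\gamma)$ is null-homotopic in $E$, then $\gamma$ is homotopic into $L$.
\end{prop}

We begin the proof here and complete it in Section \ref{subsec:cancel}. The faces correspond to the regions of $D$. The arcs into which the feet cut the circles correspond to the edges of $D$. Since $D$ is prime, we have:
\begin{enumerate}
\item[(P)] Two points of the circles, other than feet, that are adjacent to the same pair of faces lie on the same arc.
\end{enumerate}

After a homotopy, $\gamma$ starts and ends at distinct points $p$ and $q$ on the circles, away from the feet. It consists of paths in the disks $\Delta_C$, together with traversals of the bands of arrows $e_1,\ldots,e_m$, in this order. Choose $\gamma$ in its homotopy class so that $m$ is minimal. Then $e_{i+1}\neq\bar e_i$, so consecutive arrows lie on different segments.

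Suppose that $m\geq1$. The point $p$ does not lie on an arc ending at the initial foot of $e_1$. Otherwise we could slide $p$ along $L$ through the band of $e_1$ and reduce $m$. By (P), this means:
\begin{enumerate}
\item[(M)] The pair of faces adjacent to $p$ is neither $\{\ell(e_1),g(\bar e_1)\}$ nor $\{\ell(\bar e_1),g(\bar e_1)\}$. The same holds at $q$, with $\bar e_m$ in place of $e_1$.
\end{enumerate}

We now follow $\omega(\gamma)$ along the band of an arrow $e$. Take the side of $S$ that is the underside of the band at its tail. It starts as the side of $\Delta_{\tl(e)}$ that faces the zone of $e$. The half twist brings it up through one of the two faces beside $e$ and onto the top of the band. It then passes over the circle $\hd(e)$ and down through $g(e)$, onto the far side of $\Delta_{\hd(e)}$.

All crossings received the same resolution, so all the half twists have the same handedness. We may therefore choose the orientation of $S^2$ so that the first of these two faces is always $\ell(e)$. This side of the band then corresponds to the forward step along $e$. The other side is the underside at the head of $e$. Traversed in the same direction, it corresponds to the backward step along $\bar e$.

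If $p$ lies on $C$, then at $p$ the loop comes up through one of the two faces adjacent to $p$, say $x$, and goes down through the other, say $y$. We call this a \emph{turn} from the node $(C,x)$ to the node $(C,y)$. There is a second turn at $q$.

Thus $\omega(\gamma)$ is a cyclic sequence of $2m+2$ \emph{moves}, each of them a step or a turn. A move from $(C,f)$ to $(C',f')$ reads $f^{-1}f'$. Between two consecutive moves the loop stays below $S^2$, on one side of a disk $\Delta_C$. We call this part a \emph{junction}. It leads from the final node $(C,f)$ of one move to the initial node $(C,f')$ of the next, and these two nodes lie in the same zone. Regrouping the letters, we see that the cyclic word of $\omega(\gamma)$ is
\begin{equation}\label{eq:word}
w=\prod_{\text{junctions}}f\,(f')^{-1}.
\end{equation}

If $m=0$, then $w=x^{-1}y\,(y')^{-1}x'$, where $x,y$ are the faces at $p$ and $x',y'$ are the faces at $q$ on the corresponding sides of the circle. The faces $x,x'$ lie in one zone and $y,y'$ in another. So $w$ is trivial only if $x=x'$ and $y=y'$. By (P), the points $p$ and $q$ then lie on the same arc, and $\gamma$ is homotopic into $L$. It remains to show that $w$ is nontrivial when $m\geq1$.

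\subsection{Cancellation}\label{subsec:cancel}

Assume that $m\geq1$. Call a junction \emph{open} if its two nodes are different. Only open junctions contribute to \eqref{eq:word}. An open junction at the circle $C$ in the zone $R$ determines a geodesic in $\T_{R,C}$ that contains at least one block.

The two steps next to the turn at $p$ have end nodes $(\tl(e_1),\ell(e_1))$ and $(\tl(e_1),g(\bar e_1))$ at that turn. By (M), at least one of the two junctions next to this turn is open. The same is true at $q$. Cut the cyclic sequence of moves at all the open junctions, and call the pieces \emph{chains}. A turn can then occur only as the first or the last move of a chain.

\begin{lem}\label{lem:chain}
Consider a chain from a node $n$ to a node $n'$. Let $B$ be the last block on the geodesic of the preceding junction, and let $B'$ be the first block on the geodesic of the following junction. If $n$ and $n'$ have the same face, then $B\neq B'$.
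\end{lem}

\begin{proof}
Suppose that $n$ and $n'$ have the same face $x$, in the zone $R$, and that $B=B'$. Then $n$ and $n'$ are both adjacent to $B$ in $\T_R$. The chain has at least two moves, since every move changes the zone.

If the chain contains no turn, it is a track, and we contradict Lemmas \ref{lem:track}(b) and \ref{lem:zigzag}. So, reversing $\omega(\gamma)$ and $\gamma$ if necessary, we may assume that the chain begins with the turn at $p$, from $n=(C,x)$ to a node $\nu=(C,y)$. Let $R'$ be the zone of $y$.

\smallskip
\noindent\textbf{Step 1: The chain is a single excursion.}
Add to $H$ a small circle $Z$ inside the face $x$, and a short arrow $e_p$ from $Z$ to $p$. Then $\ell(e_p)=x$ and $g(e_p)=y$, and we replace the turn at $p$ by the forward step along $e_p$. If the chain ends with the turn at $q$, we add an arrow $e_q$ in the same way and replace that turn by the backward step along $e_q$. The enlarged graph is connected and has no loops. The tree $\T_R$ gains a pendant path $(Z,x),B(e_p)$ attached at $n$, and possibly a similar path attached at $n'$. The tree $\T_{R'}$ is unchanged.

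The chain has become a track. By Lemma \ref{lem:track}(b), it gives a zigzag in $R$ with arrows $\alpha_1=e_p,\beta_1,\ldots,\beta_k$. The geodesic of this zigzag consists of the geodesic from $n$ to $n'$ together with the pendant paths. If $k\geq2$, then by Lemma \ref{lem:zigzag} the part from $n$ to $n'$ contains the two distinct blocks $B(\beta_1)$ and $B(\alpha_2)$. This is impossible, as $n$ and $n'$ are at distance at most two. Hence $k=1$, and the track is an excursion across $C$. Its last arrow $\beta=\beta_1$ has head $C$ and left face $x$, and one of the following holds:
\begin{enumerate}[(I)]
\item $\beta$ is an original arrow. Then $B(\beta)$ lies on the geodesic from $n$ to $n'$, so $B(\beta)=B$.
\item $\beta=e_q$. Then $q\in C$ and $n'=n$.
\end{enumerate}

\smallskip
\noindent\textbf{Step 2: The second move is the forward step along $e_1$.}
The only other possibility is the backward step along $\bar e_1$, in which case $y=g(\bar e_1)$. That step crosses $C$, so it is the last step of the excursion. Then $\beta=\bar e_1$ and $x=\ell(\bar e_1)$, which contradicts (M).

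It follows that $y=\ell(e_1)$, and that the junction preceding the chain leads from $(C,g(\bar e_1))$ to $n$. The inner steps of the excursion form a nonempty track from $\nu$ to $\nu'=(C,g(\beta))$, whose first step is along $e_1$. By Lemmas \ref{lem:track}(b) and \ref{lem:zigzag},
\begin{equation}\label{eq:branch}
\nu'\neq\nu,\quad\text{and the geodesic from $\nu$ to $\nu'$ in $\T_{R'}$ begins $\nu,B(e_1)$.}
\end{equation}

\smallskip
\noindent\textbf{Step 3: Travelling along $C$.}
We return to the original graph $H$, and make the following claim.

\smallskip
\emph{The block $B$ contains an arrow $b$ with head $C$ and left face $x$. The node $\nu^*=(C,g(b))$ does not lie in the component of $\T_{R'}\setminus\{\nu\}$ that contains $\nu'$.}
\smallskip

Orient $C$ so that it runs from left to right for an observer crossing it from $R$ to $R'$. For an arrow in $R$ with head $C$, and for an arrow in $R'$ with tail $C$, the left face is then the face met just before the foot. Travel along $C$ in this direction from $p$, and stop just before the foot of $e_1$.

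On the side of $R$ this gives a walk in $\T_{R,C}$ from $n$ to $(C,g(\bar e_1))$. The geodesic between these nodes begins $n,B$, by the definition of $B$. So the walk passes from $n$ to $B$ at some point. There we pass the foot of an arrow $b$ of $B$ with head $C$ and left face $x$.

On the side of $R'$ we get a walk in $\T_{R',C}$ starting at $\nu$. It is at $\nu^*$ when we pass the foot of $b$. It never passes from $\nu$ to $B(e_1)$, because by (G2) this could happen only at the foot of $e_1$. Together with \eqref{eq:branch}, this proves the claim.

\smallskip
\noindent\textbf{Step 4: The contradiction.}
By (G2), the arrow $b$ is determined by $B$, $C$ and $x$. In case (I) we therefore have $b=\beta$ and $\nu^*=\nu'$, contrary to the claim.

In case (II) the reversed chain begins with the turn at $q$. Steps 1--3 apply to it with the same $B$, $C$ and $x$, and hence with the same node $\nu^*$, while $\nu$ and $\nu'$ are exchanged. So $\nu^*$ lies neither in the component of $\T_{R'}\setminus\{\nu\}$ containing $\nu'$, nor in the component of $\T_{R'}\setminus\{\nu'\}$ containing $\nu$. But for two distinct vertices of a tree, these two components cover the tree.
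\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:word}]
Let $(C,f_0),B_1,(C,f_1),\ldots,B_j,(C,f_j)$ be the geodesic of an open junction. Write the corresponding factor of \eqref{eq:word} as
\[ f_0f_j^{-1}=(f_0f_1^{-1})(f_1f_2^{-1})\cdots(f_{j-1}f_j^{-1}). \]
Doing this at every open junction expresses $w$ as a nonempty cyclic product of factors $x_iy_i^{-1}$. Here $x_i\neq y_i$ are faces incident to a block, which we again denote by $B_i$. If $y_i=x_{i+1}$, then $B_i\neq B_{i+1}$. Within one junction this holds because a geodesic does not backtrack, and between consecutive open junctions it is Lemma \ref{lem:chain}.

Consider a run of consecutive factors, with indices $i,\ldots,i'$, in which the last face of each factor is the first face of the next. Then
\[ x_i,\ B_i,\ x_{i+1},\ B_{i+1},\ \ldots,\ B_{i'},\ y_{i'} \]
is a path without backtracking in the incidence graph of faces and blocks of one zone. This graph is a tree by (G1), so $x_i\neq y_{i'}$. In particular, a run cannot close up around the whole cyclic word. Replace each maximal run by its product $x_iy_{i'}^{-1}$. The result is a nonempty cyclically reduced word, so $w\neq1$.
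\end{proof}

\subsection{Proof of Theorem \ref{thm:prime}}

Let $\Sigma$ be a sphere meeting $L$ transversely in two points, and make it transverse to $S$. Then $\Sigma\cap S$ consists of one arc $\gamma$ and some circles. By Theorem \ref{thm:ozawa}, the surface $S$ is incompressible and $L$ is non-split. So the usual innermost disk argument removes the circles by an isotopy of $\Sigma$ that is fixed near $L$.

For a thin neighborhood $N$ of $S$, the intersection $\Sigma\cap E$ is now a disk bounded by $\omega(\gamma)$. By Proposition \ref{prop:word}, the arc $\gamma$ is homotopic into $\partial S$. Being embedded, it cuts off a disk from $S$. The surface $S$ is connected, so $\gamma$ cuts it into two pieces, one on each side of $\Sigma$. On the side where the piece is a disk, $L$ meets the ball bounded by $\Sigma$ in a single unknotted arc. Hence $L$ has no nontrivial decomposition as a connected sum. \qed

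\section{Additivity}\label{sec:add}

Every non-split link is a connected sum of prime links, and its prime factors are unique up to order \cite{Sch49, Has58}. Let $c^{\#}(L)$ be the sum of the crossing numbers of the prime factors of $L$, which is zero for the unknot. Then $c^{\#}$ is additive under connected sum, and $c^{\#}(L)\geq c(L)$.

\begin{lem}\label{lem:semi}
Every semi-adequate diagram $D$ of a link $L$ has $c(D)\geq c^{\#}(L)$.
\end{lem}

\begin{proof}
We use induction on $c(D)$. If $D$ is prime, then $L$ is prime or trivial by Theorem \ref{thm:prime}, and $c^{\#}(L)=c(L)\leq c(D)$. Otherwise $D$ is a connected sum of diagrams $D_1$ and $D_2$ with fewer crossings. These represent non-split links $L_1$ and $L_2$ with $L=L_1\cs L_2$. The graph $s_\pm(D)$ is a one-point union of $s_\pm(D_1)$ and $s_\pm(D_2)$, so both diagrams are semi-adequate. Therefore
\[ c(D)=c(D_1)+c(D_2)\geq c^{\#}(L_1)+c^{\#}(L_2)=c^{\#}(L). \qedhere \]
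\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $D$ be a minimal diagram of $L=L_1\cs\cdots\cs L_m$. If $D$ is semi-adequate, then Lemma \ref{lem:semi} gives
\[ c(L)\geq c^{\#}(L)=\sum c^{\#}(L_i)\geq\sum c(L_i). \]
If it is not, then $\delta_+(D)\geq1$ and $\delta_-(D)\geq1$, and Lemma \ref{lem:kappa} gives
\[ c(L)\geq\kappa(L)+2=2+\sum\kappa(L_i). \]
This proves the inequality. If $\sum\df(L_i)\leq2$, the second bound is also at least $\sum c(L_i)$. Equality follows because $c(L)\leq\sum c(L_i)$ always holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:defect}(2), the links $L_1$ and $L_2$ have defect at most one. By Lemma \ref{lem:kappa}, the adequate link $L_3$ has defect zero. The total defect is at most two, so Theorem \ref{thm:criterion} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:more}]
For (1), we have $\kappa(L)\geq c(L)-1$, $\kappa(L')\geq0$ and $c(L')\geq1$. So both terms of the minimum in Theorem \ref{thm:criterion} are at least $c(L)+1$. For (2), we have $2+\sum\kappa(L_i)\geq\sum c(L_i)-(m-2)$.
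\end{proof}

\begin{rem}
The proof shows what is missing for three Montesinos summands. If additivity failed for such a sum, then every minimal diagram $D$ of it would have $\delta_+(D)=\delta_-(D)=1$. We do not know whether this can occur.
\end{rem}

\end{document}
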